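\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{Closed Arboreal Skeleta for All Weinstein 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Weinstein 4-manifold, stopped at an arbitrary Legendrian link, admits a closed arboreal Lagrangian skeleton. The skeleton can be chosen to contain any given regular Lagrangian surface. This extends Casals' existence theorem from links of plane curve singularities to all Legendrian links, and answers his characterization problem. The main construction is a Lagrangian version of Bing's house: an arboreal skeleton without boundary for $\C^2$. We end with an obstruction to skeleta of a more restrictive shape and a few questions.
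\end{abstract}

\maketitle

\section{Introduction}

This note concerns arboreal Lagrangian skeleta of Weinstein 4-manifolds, and asks when their free boundary can be removed. R. Casals \cite{Cas} showed that it can be removed for the Weinstein pairs associated to isolated plane curve singularities, and asked which Legendrian links have this property. We prove that all of them do, in the boundary of any Weinstein 4-manifold. The geometric reason is that $\C^2$ itself has an arboreal skeleton with no boundary, a Lagrangian counterpart of Bing's house \cite{Bing}.

\subsection{Main Results}

Arboreal singularities were introduced by D. Nadler \cite{Nad}. L. Starkston \cite{Sta} proved that every Weinstein 4-manifold has an arboreal skeleton. D. \'Alvarez-Gavela, Y. Eliashberg and D. Nadler \cite{AGEN1,AGEN2} constructed arboreal skeleta with smooth boundary for polarized Weinstein manifolds of any dimension. Both constructions create boundary. For a Weinstein pair $(W,\La)$, this amounts to enlarging the stop $\La$. Following \cite{Cas}, a compact arboreal skeleton of $(W,\La)$ is \emph{closed}, or a \emph{Cal-skeleton}, if its boundary is exactly $\La$.

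By \cite[Theorem 1.1]{Cas}, the pair $(\C^2,\La)$ has a Cal-skeleton when $\La$ is the Legendrian link of a plane curve singularity. It consists of the Milnor fiber and the thimbles of a real Morsification. Skeleta of the same shape, a filling with disks attached, are now known for rainbow closures of positive braids, by work of Casals--Weng \cite{CW}, Casals--Gao \cite{CG} and Breen--Roy--Wang \cite{BRW}. The construction in \cite{BRW} also applies to other decomposable fillings, but the filling may then be a proper subset of the surface that carries the disks. Our result needs no hypothesis on the link or on the ambient manifold.

\begin{thm}\label{thm:main}
Let $W$ be a Weinstein 4-manifold and $\La\sse\dd W$ a Legendrian link, possibly empty. Then $(W,\La)$ admits a closed arboreal Lagrangian skeleton $\bL$.

If $L\sse W$ is a regular Lagrangian surface whose boundary is a possibly empty union of components of $\La$, then $\bL$ can be chosen to contain $L$, as the root sheet at each point of $L$.
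\end{thm}

Weinstein manifolds are of finite type, and we do not distinguish a domain from its completion. \emph{Arboreal} has the meaning of \cite[Definition 1.1]{AGEN2}: every germ of $\bL$ is symplectomorphic to one of the models recalled in Section \ref{ssec:pairs}. As usual, a pair \emph{admits} a skeleton if it has that skeleton after a Weinstein homotopy. A compact Lagrangian $L$ with Legendrian boundary is \emph{regular} \cite{EGL} if some Weinstein homotopy, during which $L$ stays Lagrangian with Legendrian boundary, makes the Liouville field tangent to $L$. Such homotopies are also the ones allowed when we say that $L$ lies in a skeleton.

For $\La\sse(S^3,\xi_{st})$, let $W(\La)$ be the result of attaching Weinstein 2-handles to the ball along $\La$.

\begin{cor}\label{cor:main}
For every Legendrian link $\La\sse(S^3,\xi_{st})$, both $(\C^2,\La)$ and $W(\La)$ admit Cal-skeleta. An exact filling of $\La$ lies in a Cal-skeleton of $(\C^2,\La)$ if and only if it is regular. In particular, every decomposable filling does. A closed exact Lagrangian surface in a Weinstein 4-manifold $W$ lies in a Cal-skeleton of $W$ if and only if it is regular.
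\end{cor}

This answers \cite[Problem 1]{Cas}. It also shows that the first question in \cite[Problem 5]{Cas} is equivalent to the regularity problem of \cite{EGL} for closed surfaces. Theorem \ref{thm:main} rests on a single example, which serves as a cap for free boundary.

\begin{thm}\label{thm:house}
The standard Weinstein 4-ball admits a Cal-skeleton $\bB$, with $24$ points of type $A_3$. The complement of a small disk in $\bB$ is a Cal-skeleton for the domain with one 0-handle and one 1-handle, stopped at a Legendrian knot that meets the belt sphere transversely once.
\end{thm}

\begin{example}
(i) If $\La$ is stabilized, then $(\C^2,\La)$ and $W(\La)$ still have Cal-skeleta.

(ii) Each decomposable disk filling of the Legendrian knot $m(9_{46})$ of \cite{Cha2} lies in a Cal-skeleton. By Proposition \ref{prop:shape}, no skeleton of this pair consists of an orientable filling with disks attached. So the shape of the skeleta in \cite{Cas} cannot be kept in this generality.\hfill$\Box$
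\end{example}

\begin{remark}\label{rmk:layers}
It is stated in \cite[Section 1.1]{Cas} that $W(\La)$ has no Cal-skeleton when $\La$ is stabilized, and that a lack of exact Lagrangians is an obstruction. This reasoning applies to skeleta built in layers, with each sheet attached only to earlier ones, as in \cite{Sta}. The first layer is then a smooth exact Lagrangian. Being arboreal is a local condition, however, and it allows a sheet to be attached to itself. This happens in $\bB$, as it must by Gromov's theorem \cite{Gro}. We do not characterize the pairs that have a layered Cal-skeleton.\hfill$\Box$
\end{remark}

Section \ref{sec:stop} constructs a Cal-skeleton containing $L$ after adding some Legendrian knots to $\La$. For polarized pairs, and without $L$, compare \cite[Remark 1.6]{AGEN2}. Section \ref{sec:house} constructs $\bB$ and uses it to remove the added knots. Two earlier ideas enter there. Trimming the outer regions of a front with alternating co-orientations comes from \cite{Cas,STWZ}. Our modifications of the trimmed complex are Lagrangian versions of the lune move for spines and shadows \cite{Tur}.

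\section{Lagrangian Skeleta with an Enlarged Stop}\label{sec:stop}

We follow \cite{CE} for Weinstein structures $(\la,\phi)$. The Liouville field is denoted by $Z$. Lyapunov functions are Morse, apart from births and deaths in homotopies.

\subsection{Arboreal Skeleta and Weinstein Pairs}\label{ssec:pairs}

For a co-oriented curve $F$ in a surface $\Sigma$, let $N_F\sse T^*\Sigma$ be the closure of its positive conormal bundle. In dimension four, the arboreal singularities without boundary are the germs at the origin of $\R^2\cup N_F\sse T^*\R^2$, where $F$ is empty or one of
\begin{equation}\label{eq:models}
\{q_2=0\},\qquad \{q_1=0\}\cup\{q_2=0\},\qquad \{q_2=0\}\cup\{q_2=\pm q_1^2,\ q_1\geq0\}.
\end{equation}
The branch $\{q_1=0\}$ is co-oriented by $\dd_{q_1}$ and the others by $\dd_{q_2}$. We call these germs an \emph{edge point}, a \emph{crossing} and a \emph{switch}. The last two are the $A_3$-points. The zero section is the \emph{root}, and at an edge point the remaining sheet is the \emph{leaf}. A subset is \emph{arboreal} at a point if its germ there is symplectomorphic to one of these models. By the normal form for clean intersections, a Lagrangian surface and a Lagrangian half-surface meeting it cleanly along its boundary form an edge.

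A \emph{Legendrian graph} is a compact subset of a contact 3-manifold which is locally a Legendrian arc, or a Legendrian arc together with a Legendrian half-arc that leaves it with a different tangent line. A \emph{pair} $(W,\Gamma)$ is a Weinstein 4-dimensional domain with a Legendrian graph $\Gamma\sse\dd W$, its \emph{stop}. Its skeleton $\bL(W,\Gamma)$ is the set of points whose forward orbit converges to a zero of $Z$ or ends on $\Gamma$. This is a Cal-skeleton if it is arboreal at every interior point of $W$.

Two pairs are \emph{equivalent} if, up to diffeomorphism, they are joined by a Weinstein homotopy and a smooth family of stops. Let $L$ be a Lagrangian surface tangent to $Z$, whose boundary is a union of components of the stop. An equivalence \emph{preserves} $L$ if $L$ keeps these properties throughout. We use four standard facts.

\smallskip
\noindent{\bf (A) Checking at the zeros.} The Liouville flow is conformally symplectic and preserves the skeleton, and the models are conical. Hence $\bL(W,\Gamma)$ is a Cal-skeleton as soon as it is arboreal near each zero of $Z$. If it is arboreal near all zeros above a regular level, it meets that level in a Legendrian graph.

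\smallskip
\noindent{\bf (B) Replacing a sublevel set.} Let $W_0\sse W$ be a regular sublevel set such that $\Gamma_0=\bL(W,\Gamma)\cap\dd W_0$ is a Legendrian graph, and let $(W_0',\Gamma_0')$ be equivalent to $(W_0,\Gamma_0)$. Then $(W,\Gamma)$ is equivalent to a pair in which $W_0$ is replaced by $W_0'$. Its skeleton is the union of $\bL(W_0',\Gamma_0')$ and the old skeleton above $W_0$. Indeed, Gray's theorem and Legendrian isotopy extension identify the boundaries and stops along the homotopy. We glue with these identifications, after rescaling the Liouville form and inserting a piece of symplectization. If the equivalence preserves $L\cap W_0$, the resulting one preserves $L$.

A Legendrian knot in $\dd W_0'\setminus\Gamma_0'$ flows up to a knot in $\dd W\setminus\Gamma$. We may therefore add components to the stop at any regular level.

\smallskip
\noindent{\bf (C) Passing through a 1-handle.} Write $w=(x,y)$ and $\beta=\frac12(y\,dx-x\,dy)$. The standard 1-handle is a neighborhood of the origin in $\R^2_w\times\R^2_{t,\tau}$, with
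\begin{equation}\label{eq:handle}
\la=\beta+2\tau\,dt+t\,d\tau,\qquad Z=\tfrac12(x\dd_x+y\dd_y)+2\tau\dd_\tau-t\dd_t,\qquad \phi=|w|^2+\tau^2-t^2.
\end{equation}
For a finite set $\Theta\sse\R^2$ of unit vectors, let $C_\Theta$ be the union of the rays they span. Suppose that $\Gamma\sse\dd W$ is a Legendrian graph away from two points $m,m'$, near each of which it equals $C_\Theta\times\{0\}$ in a Darboux chart $(\R^3,dz+\beta)$. The hypersurfaces $\{t=\pm1\}$ in \eqref{eq:handle} are such charts. So we can attach a 1-handle at $m,m'$ in which the Liouville cylinder over $\Gamma$ continues as $C_\Theta\times\{\tau=0\}$. The new stop is a Legendrian graph, where each ray at $m$ is joined smoothly to the same ray at $m'$. Smooth families of these data give equivalent pairs.

If $\Theta$ consists of two opposite vectors, this is the Legendrian connected sum. If it consists of two opposite vectors and a third one, the skeleton has an edge along the core of the handle. Any two vertices of a Legendrian graph have charts with a common $\Theta$ of this second kind.

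\smallskip
\noindent{\bf (D) Cancellation} \cite[Proposition 12.22]{CE}. Suppose that a Weinstein cobordism has exactly two critical points, of consecutive indices, joined by a single transverse trajectory. They can be cancelled by a Weinstein homotopy supported near the closure of the stable disk of the upper one. In particular, the cylinder over a stop that avoids this closure is not affected.

\subsection{Fronts and Their Conormal Lifts}\label{ssec:fronts}

For a vector field $v$ on a surface, consider on the cotangent bundle
\[
\la_v=p\,dq-d\langle p,v\rangle,\qquad Z_v=p\,\dd_p+\hat v,
\]
where $\hat v$ is the cotangent lift of $v$. Then $Z_v$ is the Liouville field of $\la_v$. If $v$ is tangent to a curve $F$, then $\la_v$ vanishes on the zero section and on $N_F$.

Let $\Sigma$ be a compact surface, and let $\hat\Sigma=\Sigma\cup(\dd\Sigma\times[1,\infty)_r)$ carry a metric that is a product on the ends. Let $f$ be a Morse function with $f=r$ on the ends and $f<1$ in the interior of $\Sigma$. For $v=\eps\nabla f$ with $\eps$ small, $f+|p|^2$ is Lyapunov for $Z_v$. We write $D^*\Sigma$ for the Weinstein domain $\{f+|p|^2\leq1\}$. For a disk, it is equivalent to a 0-handle.

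The flow of $Z_v$ identifies $\dd D^*\Sigma\setminus\dd\Sigma$ with $S^*\hat\Sigma=\{|p|=1\}$. The forms $\la_{sv}$, $s\in[0,1]$, are contact on $S^*\hat\Sigma$ and translation invariant on the ends, so their Gray flow is complete. Using it, we regard graphs in $\dd D^*\Sigma\setminus\dd\Sigma$ as Legendrian graphs $\Gamma$ in $(S^*\hat\Sigma,p\,dq)$. All choices can be joined by paths. Thus the pair $(D^*\Sigma,\dd\Sigma\cup\Gamma)$ depends only on the isotopy class of $\Gamma$, up to equivalences that preserve the zero section.

\begin{lemma}\label{lem:front}
Suppose that all arcs of $\Gamma\sse S^*\hat\Sigma$, including their endpoints, are transverse to the fibers. After an equivalence preserving $\Sigma$, the pair $(D^*\Sigma,\dd\Sigma\cup\Gamma)$ has a Cal-skeleton of the form $\Sigma\cup N_F$.
\end{lemma}

\begin{proof}
After an isotopy, the front $F$ of $\Gamma$ is generic and lies in the interior of $\Sigma$. At a vertex of $\Gamma$ the two branches of $F$ have different curvatures. So $F$ is everywhere locally diffeomorphic to one of the models \eqref{eq:models}.

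Mark the crossings, the switches, and enough other points to cut $F$ into arcs. Choose $f$ equal to $q_1^2/2+q_2^2$ in a model chart at each marked point, and to $1/2-q_1^2/2+q_2^2$ at the midpoint of each arc, with no other critical points along the arcs. The Euclidean gradients of these functions are tangent to $F$. A partition of unity extends them to a gradient-like field tangent to $F$, which is $\nabla f$ for a suitable metric.

Now $\Gamma$ is Legendrian for every $\la_{sv}$, so the Gray flow preserves it. Its backward Liouville flow sweeps out $N_F$, and the skeleton is $\Sigma\cup N_F$.
\end{proof}

\subsection{Enlarging the Stop}

\begin{prop}\label{prop:enlarge}
Let $(W,\La)$ and $L$ be as in Theorem \ref{thm:main}, with $L$ possibly empty and $Z$ tangent to $L$. After an equivalence preserving $L$, there is a Legendrian link $\La'\sse\dd W\setminus\La$ such that $\bL(W,\La\sqcup\La')$ is a Cal-skeleton with $L$ as a root sheet.
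\end{prop}

\begin{proof}
By \cite[Lemma 2.2]{EGL}, see also \cite[Section 2.2]{BRW}, a homotopy preserving $L$ presents $W$ as $D^*L$ with handles attached away from $\dd L$. The surface $L$ is the zero section extended by the cylinder over its boundary. We order the handles by index and put them in standard form \cite[Chapter 12]{CE}. Thus $W$ is obtained by attaching 1-handles and then 2-handles to $W_0=D^*\Sigma$, where $\Sigma$ is the disjoint union of $L$ and some disks. Add the boundaries of these disks to the stop. In general position the stop avoids the belt circles of the 2-handles, so the skeleton is smooth near the zeros of index two.

\smallskip
\noindent\emph{Step 1: the 1-handles.} Just above the 1-handles, the skeleton meets the level set in a Legendrian link. We may assume that it meets each belt sphere transversely and away from $w=0$. After adding knots to the stop, it meets each of them at least twice.

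In the model \eqref{eq:handle}, let $\vartheta$ be a coordinate on the circle $|w|=1$ with $d\vartheta=\beta$. On the transversal $\{|w|=1\}$ we have $\la=d(\vartheta+t\tau)+\tau\,dt$. Near $t=0$, a strand of the link is therefore given by $\vartheta+t\tau=u(t)$ and $\tau=-u'(t)$ for some function $u$. Generically the values $u(0)$ of the strands are distinct. Deform each $u$, on a very short interval and with bounded derivative, until it is constant near $0$. This is a Legendrian isotopy. By (B), the skeleton near the critical point is now $C_\Theta\times\{\tau=0\}$, with $|\Theta|\geq2$.

Choose a planar tree $T$ with $|\Theta|$ ends, each of whose interior vertices is an arc with a transverse half-arc. Its thickening is a Weinstein disk, which cancellation deforms to the standard one. By Moser's argument \cite[Proposition 11.8]{CE} and a change of holonomy, we obtain a compactly supported Weinstein homotopy $(\beta+dh_s,|w|^2+k_s)$ on $\R^2$ with $h_0=k_0=0$. At its end, the skeleton relative to the rays $C_\Theta$ at infinity is $T$. Rescale $h_s(w)$ to $\delta^2h_s(w/\delta)$, and likewise $k_s$, so that both are supported in $|w|<\delta$.

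Let $\chi(t,\tau)$ equal $1$ on the square $|t|,|\tau|\leq a$ and vanish outside the square of twice that size. Here $a$ is so small that orbits leaving $\{|w|\leq\delta,\ |t|,|\tau|\leq2a\}$ never return. Put
\[
\la_s=\la+d(\chi h_s),\qquad \phi_s=\phi+\chi k_s.
\]
Over the small square this is a product of Weinstein structures. On the rest of the support, $d\phi_s(Z_s)=4\tau^2+2t^2+O(\delta^2)>0$ for small $\delta$. So this is a Weinstein homotopy, supported away from $L$.

The new zeros lie in $\{t=\tau=0\}$. Consider a point near one of them. If $\tau\neq0$, then $|\tau|$ increases along its orbit. The orbit leaves the support off the old skeleton, so the point is not in the new one. If $\tau=0$, the orbit stays over the small square, and the point is in the skeleton exactly when $w\in T$. Near the new zeros the skeleton is thus $T\times\{\tau=0\}$, which is arboreal.

By (A), the skeleton now meets $\dd W_0$ in $\dd\Sigma\cup\Gamma$ for a Legendrian graph $\Gamma\sse S^*\hat\Sigma$. After a perturbation, $\Gamma$ is transverse to the fibers except at finitely many points inside its arcs, where the front has ordinary cusps.

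\smallskip
\noindent\emph{Step 2: removing a cusp.} At such a point $m$ there is a chart $(\R^3,dz+\beta)$ in which the fibers project to the lines $x=\mathrm{const}$ and $\Gamma$ projects to the parabola $x=y^2$. We replace the parabola by curves $x=\psi(|y|)$. If $\psi=y^2$ near a small $y_0>0$ and $\psi$ has the same integral as $y^2$ over $[0,y_0]$, the Legendrian lift through the origin agrees with $\Gamma$ for $|y|\geq y_0$.

Choose such a $\psi_0$ that vanishes on $[0,\eta]$ and has $\psi_0'>0$ beyond $\eta$. Choose $\rho$ supported in $[0,y_0)$, with integral zero and $\rho(y)=y$ on $[0,2\eta]$. Let $\Gamma_\eps$ be given by $\psi_0+\eps\rho$. Then $\Gamma_0$ is Legendrian isotopic to $\Gamma$. For small $\eps>0$ we have $(\psi_0+\eps\rho)'>0$. So $\Gamma_\eps$ has a corner at $m$, formed by two straight rays, and it is transverse to the fibers in the chart.

Take a new 0-handle $D^*D^2$, and let $U\sse S^*\hat D^2$ be the lift of a round circle. It is isotopic to a fiber, so it is the standard Legendrian unknot. At a point $m'\in U$, choose a chart in which $U$ is the $y$-axis, and let $U_\eps$ be given by $x=\eps\rho(|y|)$. We take $y_0$ small enough for both charts. For small $\eps$, the knot $U_\eps$ is transverse to the fibers and has the same two rays as $\Gamma_\eps$. Fix such an $\eps>0$.

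At $m$ and at $m'$, add a short segment of the ray opposite to the first of the two rays. Call these segments $e,e'$ and their other endpoints $n,n'$. Through $n$ and $n'$ pass the lifts $\sigma,\sigma'$ of small circles, not tangent to $e,e'$ and otherwise disjoint from everything else. Then $\Gamma_\eps\cup e\cup\sigma$ and $U_\eps\cup e'\cup\sigma'$ are Legendrian graphs, and together they have one cusp fewer than $\Gamma$.

Use (C) to attach a 1-handle $H$ at $m,m'$ and a 1-handle $H'$ at $n,n'$. The segments $e,e'$ join into a knot, along which we attach a 2-handle. The circles $\sigma,\sigma'$ join into another knot, which we add to the stop along with $\dd D^2$. The skeleton is arboreal at the critical points of these three handles.

If we forget the two added stops, the resulting pair is equivalent to $(W_0,\dd\Sigma\cup\Gamma)$. Indeed, the 2-handle cancels $H'$ by (D), away from the remaining stop. Letting $\eps$ decrease to $0$ turns that stop into $\dd\Sigma\cup(\Gamma_0\#U)$. Finally, the new 0-handle cancels $H$, and connected sum with the standard unknot does not change $\Gamma_0$ \cite{EH}. All of this preserves $\Sigma$. By (B) we may make the replacement inside $W$. The lowest sublevel set is now $D^*(\Sigma\sqcup D^2)$.

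\smallskip
\noindent\emph{Step 3.} Repeat Step 2 until no cusps remain, and then apply Lemma \ref{lem:front} and (B). The skeleton is arboreal near every zero, and $L$ is a root sheet. We let $\La'$ be the union of the added stops.
\end{proof}

\section{A Lagrangian Bing's House}\label{sec:house}

We first construct $\bB$ as an arboreal Lagrangian in a germ of a symplectic manifold, keeping track only of the topology of its neighborhoods. We then give it a Weinstein neighborhood, which we identify by means of uniqueness theorems in low dimensions.

\subsection{A Curve in the Annulus}

Let $A=S^1\times[-1,1]$. For a closed curve in its interior, call the regions of the complement that meet $\dd A$ the \emph{outer regions}.

\begin{lemma}\label{lem:curve}
There is a generic co-oriented immersed circle $\gamma\sse A$, with $12$ double points, such that:
\begin{itemize}
\item[(i)] Its conormal lift is isotopic in $S^*A$ to that of the core circle.
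\item[(ii)] The two outer regions are collars with disjoint closures. Each is bounded by a simple closed curve made of two edges of $\gamma$, one co-oriented into the region and the other out of it.
\end{itemize}
\end{lemma}

\begin{proof}
A regular homotopy lifts to an isotopy if it has no self-tangency with equal co-orientations. Start with the core, co-oriented upward. From the angle $0$, push a thin finger upward and around in the positive direction, and let its tip come down and just cross the core at the angle $3\pi/2$. From the angle $\pi$, push a second finger downward and around, below the tip of the first, and let its tip come up and just cross the core at the angle $5\pi/2$. See Figure \ref{fig:curve} (Left). Both self-tangencies have opposite co-orientations.

The upper outer region is bounded by the outer side of the first finger and the arc of the core from about $3\pi/2$ to $2\pi$. The lower one is bounded by the outer side of the second finger and the arc from about $\pi/2$ to $\pi$. Their closures are disjoint, and each has one corner.

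Up to reversing the co-orientation, each corner has the following form. The branches are $\{t=\pm x\}$, both co-oriented by $\dd_t$, and the outer region is $\{t>|x|\}$. From one of the lower half-branches, push a thin finger into the quadrant $\{t<-|x|\}$. Then move it up along the $t$-axis until its semicircular tip is centered at the origin. See Figure \ref{fig:curve} (Right). The finger is co-oriented toward its inside. On its vertical sides and on its tip, the co-orienting normal has non-positive $t$-component, so it never equals that of a branch. This move adds four double points and cuts off the corner along an arc with the opposite co-orientation. Performing it at both corners gives $\gamma$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.85,rounded corners=3pt]
\draw[thin,dashed] (0,-1.6)--(0,1.6) (8,-1.6)--(8,1.6);
\draw (0,0)--(.85,0)--(.85,1.1)--(7.15,1.1)--(7.15,-.35)--(6.85,-.35)--(6.85,.8)--(1.15,.8)--(1.15,0)--(4.85,0)--(4.85,-1.1)--(8,-1.1);
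\draw (0,-1.1)--(3.15,-1.1)--(3.15,.35)--(2.85,.35)--(2.85,-.8)--(0,-.8);
\draw (8,-.8)--(5.15,-.8)--(5.15,0)--(8,0);
\fill[sharp corners] (7.15,0) circle (2.2pt) (3.15,0) circle (2.2pt);
\draw[->,thin] (4,0)--(4,.4);
\begin{scope}[shift={(11.4,.2)}]
\draw (1.3,-1.3)--(-1.1,1.1);
\draw (-1.7,-1.7)--(-1.35,-1.35)--(.35,-1.35)--(.35,0);
\draw[sharp corners] (.35,0) arc(0:180:.35);
\draw (-.35,0)--(-.35,-.95)--(-.95,-.95)--(1.1,1.1);
\node at (0,1) {\small outer};
\end{scope}
\end{tikzpicture}
\caption{The first two fingers, with the dashed lines identified (Left). The move performed at each marked corner (Right).}
\label{fig:curve}
\end{figure}

Attach a Weinstein 2-handle to the unit codisk bundle of $A$ along the lift of $\gamma$. Let $\overline X$ be the result and $X$ its interior. Let $o$ be the center of the handle and $\Pi$ its cocore. Define
\[
K_0=(A\setminus\text{outer regions})\cup N_\gamma\cup(\text{core of the handle})\sse X.
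\]

\begin{definition}
A compact set $K\sse X$ that agrees with $K_0$ near $\Pi$ is \emph{unknotted} if the following two conditions hold. First, $K\setminus\{o\}$ is homotopy equivalent to a circle. Second, $K$ has a decreasing basis of neighborhoods $U_i$ such that the sets $U_i\setminus(K\cup\Pi)$ are homotopy equivalent to a circle, and the inclusions between them are homotopy equivalences.\hfill$\Box$
\end{definition}

The set $K_0$ is unknotted. Indeed, $\overline X$ collapses onto the union of $A$, $N_\gamma$ and the core of the handle, and the outer regions then collapse from $\dd A$. So $\overline X$ is a regular neighborhood of $K_0$, compatibly with $\Pi$, and $X\setminus(K_0\cup\Pi)$ is the product of $\dd\overline X\setminus\Pi$ with an interval. The manifold $\dd\overline X\setminus\Pi$ is the complement of the attaching circle in $S^1\times S^2$. By Lemma \ref{lem:curve}(i), it is an open solid torus.

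Note that the second condition passes from $K$ to $K'$ whenever there is a homeomorphism $X\setminus K\to X\setminus K'$ that is the identity outside a compact set disjoint from $\Pi$.

\subsection{Movies of Planar Trees}

Let $D\sse\R^2_w$ be a closed disk, let $I,J$ be compact intervals with coordinates $t,\tau$, and set $\omega_0=dy\wedge dx+d\tau\wedge dt$. A \emph{movie} is a piecewise smooth 2-complex $P\sse D\times I$ whose slices $P_t$ are trees with their $k$ ends on $\dd D$, and which cuts $D\times I$ into $k$ balls, each meeting $P$ in a disk. The $k$ sheets that reach $\dd D\times I$ are its \emph{legs}. A \emph{T-tree} is a tree which is locally a smooth arc, or a smooth arc with a transverse half-arc.

The \emph{slide} is the germ at the origin of the family
\begin{equation}\label{eq:slide}
\{y=0\}\ \cup\ \{x=0,\ y\geq0\}\ \cup\ \{x=\pm(y+t)(3y+t),\ y\geq\max(0,-t)\}.
\end{equation}
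For $t<0$ the third arc starts transversely on the second, on the side given by the sign. For $t>0$ it starts transversely on the first. A movie is \emph{arboreal} if it is locally a smooth family of T-trees, except at finitely many interior points where it is a slide, up to a rigid motion of the plane and a translation or reversal of $t$.

A \emph{lift} of $P$ is a continuous function $g:P\to\R$, smooth on each sheet, whose graph $\{\tau=g\}$ is Lagrangian for $\omega_0$.

\begin{lemma}\label{lem:lift}
An arboreal movie has a unique lift with prescribed smooth values along one component of $P\cap(\dd D\times I)$. The graph of the lift is arboreal, with one switch for each slide and no other $A_3$-points.
\end{lemma}

\begin{proof}
On a sheet parametrized by $(w(u,t),t)$, the Lagrangian condition reads
\begin{equation}\label{eq:ode}
\dd_ug=-(dy\wedge dx)(\dd_uw,\dd_tw).
\end{equation}
The slices are trees, so this determines $g$ from its value at one end. Along a curve of T-junctions, the graph consists of a Lagrangian surface and a half-surface meeting it cleanly, which is an edge.

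For \eqref{eq:slide}, one lift is $g=0$ on the first two sheets and $g=\mp2y(y+t)$ on the third. Any other lift differs from it by a function of $t$, hence by a symplectomorphism. The coordinates
\[
q_1=t+y,\qquad p_1=\tau,\qquad q_2=x+\tau,\qquad p_2=y
\]
satisfy $dp\wedge dq=\omega_0$. In these coordinates the three lifted sheets are
\[
\{p=0\},\qquad\{q_2=p_1=0,\ p_2\geq0\},\qquad\{q_2=\pm q_1^2,\ p_1=\mp2q_1p_2,\ q_1\geq0,\ p_2\geq0\}.
\]
This is exactly a switch.
\end{proof}

From now on $K\sse X$ is compact and comes with a symplectic form defined near $K$, which we allow to change. A \emph{box} for $K$ is a smoothly embedded $Q=D\times I\times J\sse X\setminus\Pi$ with two properties:
\begin{itemize}
\item[(i)] $K\cap Q$ is the graph of a continuous function $g:P\to\operatorname{int}J$ on a movie $P$.
\item[(ii)] Near $K\cap\dd Q$, the symplectic form is $\omega_0$, the movie is a smooth family of T-trees, and $g$ is a lift.
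\end{itemize}
We do not ask that $K$ be Lagrangian in the rest of $Q$.

\begin{lemma}\label{lem:replace}
Let $Q$ be a box for $K$ with movie $P$, and let $P'$ be an arboreal movie that agrees with $P$ near $\dd(D\times I)$. Then $K$ and its symplectic form can be changed inside $Q$ so that the new set $K'$ is arboreal in $Q$, and is a graph over $P'$ there. If $K$ is unknotted, so is $K'$.
\end{lemma}

\begin{proof}
Let $g'$ be the lift of $P'$ that agrees with $g$ at the end of one leg. By \eqref{eq:ode}, $g'=g$ for $t$ near $\dd I$, and near the end of the $i$th leg $g'-g$ is a function $c_i(t)$. Choose a smooth function $c(w,t)$ that equals $c_i(t)$ near the end of the $i$th leg and vanishes for $t$ near $\dd I$. The diffeomorphism $(w,t,\tau)\mapsto(w,t,\tau-c)$ preserves $\omega_0$ near the boundary of the graph of $g'$, and there it takes this graph to that of $g$. Compose it with a diffeomorphism $\R\to\operatorname{int}J$ in $\tau$ that is the identity near the range of $g$. We let $K'\cap Q$ be the image of the graph of $g'$, and we push $\omega_0$ forward to a neighborhood of it.

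For the last claim, flatten the two graphs to $P\times\{0\}$ and $P'\times\{0\}$ by homeomorphisms of $Q$ that agree near $\dd Q$. Let $B\sse D\times I$ be a slightly smaller block, outside which $P=P'$. Each of the $k$ balls of $B$ has a free face, so $P\cup B=P'\cup B$ collapses onto $P$ and onto $P'$. A collapse preserves homotopy type. It also changes the complement only by a homeomorphism supported near the collapsed cells \cite[Chapter 3]{RS}. Hence $K'$ is unknotted if $K$ is.
\end{proof}

A leg of a box is \emph{straight} if, near its end and after a rigid motion, it is $\{y=\tau=0\}$. Every edge point lies in a small \emph{edge box}, where the movie is constant with three straight legs and $g=0$.

\begin{lemma}\label{lem:join}
Let $Q_1$ be a box and $Q_2$ a disjoint edge box. Suppose that a straight leg of $Q_1$ is joined to a leg of $Q_2$ by an embedded path in the smooth Lagrangian part of $K$, outside both boxes. Then there is a box, contained in a small neighborhood of $Q_1\cup Q_2$ and the path, which contains $K\cap(Q_1\cup Q_2)$ and whose movie is obtained by connecting these two legs with a segment.
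\end{lemma}

\begin{proof}
Thicken the path to a band $[0,1]\times I\sse K$ whose ends are the ends of the two legs. In $Q_2$ we may rescale or reverse $t$, with the dual change in $\tau$. So the coordinates $(x,t)$ on the two legs extend over the band. Near the ends of the band, the boxes are cotangent charts for it. By the relative Lagrangian neighborhood theorem, they extend to a cotangent chart $(x,t;y,\tau)$ along the whole band. Let $D$ be the union of the two disks and a thin strip around the connecting segment, with its corners smoothed. Reparametrizing $\tau$ away from $K$, so that it has a uniform range, gives the box.
\end{proof}

Call a T-tree with four ends \emph{branched} if it consists of a smooth arc between two ends, its \emph{base}, a stem attached to the base, and a twig attached to the stem. Call it \emph{flat} if it consists of a base with two disjoint half-arcs attached on the same side. A slide turns a branched tree into a flat one, on whichever side of the stem the twig lies. Any two flat trees with the same ends, and with bases joining the same two ends, are isotopic. This gives the following, illustrated in Figure \ref{fig:trees}.

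\begin{itemize}
\item[$(*)$] Suppose that the first and last slices of the movie of a box are branched, with bases joining the same two legs. Then Lemma \ref{lem:replace} applies with a movie $P'$ that has exactly two slides, and whose slices between them are flat.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.85]
\draw (-1.2,0)--(1.2,0);
\draw (0,0)--(0,.8) to[out=90,in=-45] (-.6,1.6);
\draw (0,.6) to[out=0,in=-100] (.6,1.6);
\draw[->,thin] (1.7,.8)--(2.5,.8);
\begin{scope}[shift={(4.2,0)}]
\draw (-1.2,0)--(1.2,0);
\draw (-.35,0) to[out=90,in=-70] (-.6,1.6);
\draw (.35,0) to[out=90,in=-110] (.6,1.6);
\end{scope}
\draw[->,thin] (5.9,.8)--(6.7,.8);
\begin{scope}[shift={(8.4,0)}]
\draw (-1.2,0)--(1.2,0);
\draw (0,0)--(0,.8) to[out=90,in=-135] (.6,1.6);
\draw (0,.6) to[out=180,in=-80] (-.6,1.6);
\end{scope}
\end{tikzpicture}
\caption{Two slides, passing through a flat tree, can exchange stem and twig.}
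\label{fig:trees}
\end{figure}

\subsection{Removing the Corners}

\begin{prop}\label{prop:complex}
There is an unknotted compact set $\bB\sse X$ which is arboreal at every point, for a symplectic form defined near $\bB$ and unchanged near $o$. It has $8$ crossings and $16$ switches.
\end{prop}

\begin{proof}
The set $K_0$ is arboreal except along the boundaries of the two outer regions. These consist of four edges of $\gamma$ and four corners. The other eight double points of $\gamma$ are crossings.

\smallskip
\noindent\emph{Step 1: rounding.} By Lemma \ref{lem:curve}(ii), near each corner there are coordinates $(x,t)$ on $A$ in which $\gamma=\{t=\pm x\}$, both branches are co-oriented by $\dd_t$, and the outer region is $\{x>|t|\}$. In the dual coordinates $(y,\tau)$, the set $K_0$ is the graph of $\tau=|y|$ over the movie
\begin{equation}\label{eq:corner}
P_t=\{y=0,\ x\leq|t|\}\ \cup\ \{x=-t,\ y\geq0\}\ \cup\ \{x=t,\ y\leq0\}.
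\end{equation}
Call its three legs west, north and south, in this order. For $t\neq0$ the slice has a T-junction at $(-|t|,0)$ and a right-angle bend at $(|t|,0)$. The leaf at the junction is the north leg for $t>0$ and the south leg for $t<0$.

Along each of the four edges, choose tubular coordinates on $A$. We can take them to agree with $(x-|t|,t)$ near each corner, up to translating or reversing $t$. In the induced cotangent coordinates, $K_0$ is the product of an interval with a planar curve that has one right-angle bend. Replace this curve by a slightly rounded one, over the whole edge except for the parts with $|t|<\delta/2$ near the corners. In those parts, interpolate back to the bend. A product of curves is Lagrangian, so the result $K_1$ is smooth and Lagrangian along the rounded part. It is the image of $K_0$ under a homeomorphism supported away from $\Pi$, so it is unknotted.

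At each corner, $Q=\{|w|\leq2\delta,\ |t|\leq\delta,\ |\tau|\leq3\delta\}$ is a box for $K_1$, with a straight west leg. Outside these four boxes $K_1$ is arboreal. It remains to deal with the change of leaf inside each $Q$. We do this in a small neighborhood of $Q$.

\smallskip
\noindent\emph{Step 2: making the west sheet a leaf somewhere.} The intersection $K_1\cap\dd Q$ is a theta graph, with west, north and south edges. Take a parallel copy just outside $Q$, and edge boxes $Q_-,Q_+$ around its two vertices, on the sides $t<0$ and $t>0$. Join $Q_-$ to $Q_+$ along the south edge of the copy, using Lemma \ref{lem:join}.

The south sheet is the leaf in $Q_-$ and is part of the root in $Q_+$. So the slices of the new box are branched. The base is the root of $Q_-$, the stem ends in the west leg of $Q_+$, and the twig is the north leg of $Q_+$. Apply $(*)$ to this box. In the flat slices, the west leg of $Q_+$ is attached to the base as a leaf. Choose a small edge box $Q'$ at such a point. Its leaf is joined to the west leg of $Q$ by a path in the smooth part, running along the west sheet.

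\smallskip
\noindent\emph{Step 3: absorbing the corner.} Join $Q$ to $Q'$ along this path. The first and last slices of the resulting box are branched, and in both the base is the root of $Q'$. In the first the twig is the south leg of $Q$, and in the last it is the north leg. Apply $(*)$ once more. The new complex is arboreal throughout this box, which contains the old corner.

Steps 2 and 3 create four switches at each corner and keep the complex unknotted. Performing them at the four corners gives $\bB$.
\end{proof}

\subsection{A Weinstein Neighborhood}

Weinstein thickenings of arboreal spaces are treated in \cite{AGEN2}. We give a direct construction, since the sheets of $\bB$ are not ordered and we need to control a cocore.

\begin{lemma}\label{lem:thick}
The complex $\bB$ is the skeleton of a Weinstein structure on a compact neighborhood $N\sse X$. The highest critical point is $o$. It has index two, and its cocore is $\Pi\cap N$.
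\end{lemma}

\begin{proof}
\emph{A function.} Mark the $A_3$-points, and enough edge points to cut the singular set into arcs. In a model chart \eqref{eq:models} at each marked point, and at the midpoint of each arc, set respectively
\[
\begin{aligned}
v&=\tfrac14(q_1\dd_{q_1}+2q_2\dd_{q_2}), & f&=q_1^2+q_2^2+|p|^2,\\
v&=\tfrac14(-q_1\dd_{q_1}+2q_2\dd_{q_2}), & f&=1-q_1^2+q_2^2+|p|^2.
\end{aligned}
\]
Extend $f$ to a neighborhood of the singular set, with no other critical points along the arcs. Near the singular set, $f$ then has no critical points on the smooth part of $\bB$. Extend $f$ over $\bB$ so that it is Morse on the smooth part and has a strict global maximum at $o$.

At each critical point on the smooth part, choose a cotangent chart with $f|_{\bB}=c\pm q_1^2\pm q_2^2$. At $o$ we take $\Pi$ as the central fiber. In these charts set $v=\frac14(\pm q_1\dd_{q_1}\pm q_2\dd_{q_2})$ and $f=f|_{\bB}+|p|^2$. Extend $f$ smoothly to a neighborhood of $\bB$.

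Let $\mathcal Z$ be the finite set of centers of all these charts. In each chart, $\la_v$ vanishes on $\bB$, the function $f$ is Lyapunov for $Z_v$, and the stable subspace lies in $\bB$. At any other point of $\bB$, the differential $df$ is non-zero on the stratum through that point. So there is a model chart and a constant field $v$, tangent to that stratum, with $df(Z_v)>0$ nearby.

\smallskip
\noindent\emph{A Liouville form.} We have covered $\bB$ by finitely many charts with Liouville forms $\la_i$ that vanish on $\bB$. Take a partition of unity $\chi_i$ such that only the central chart contributes near each point of $\mathcal Z$. Along $\bB$, the closed form $\la_j-\la_i$ has a unique germ of primitive $H_{ij}$ that vanishes on $\bB$. By uniqueness $H_{ij}+H_{jk}=H_{ik}$. Hence the forms
\[
\la=\la_i+d\Big(\sum_j\chi_jH_{ij}\Big)
\]
agree on overlaps and define a Liouville form near $\bB$. Since $H_{ij}=0$ on $\bB$, its Liouville field satisfies $Z=\sum_j\chi_jZ_j$ along $\bB$. Thus $Z$ is tangent to all strata, $\bB$ is invariant, and $df(Z)>0$ away from $\mathcal Z$ on a compact neighborhood $V$ of $\bB$.

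\smallskip
\noindent\emph{A domain.} A forward orbit that stays in $V$ converges to a point of $\mathcal Z$, and therefore lies in $\bB$. Let $V'\sse V$ be any compact neighborhood of $\bB$. We claim that backward orbits starting close enough to $\bB$ stay in $V'$. Otherwise a limit of their first exit points would be a point of $\dd V'$ whose forward orbit stays in $V'$, which is impossible. These backward orbits converge to $\mathcal Z$. So $\bB$ is asymptotically stable for the backward flow, and we shrink $V$ to lie in its basin.

Choose a smooth $b\geq0$ that vanishes near $\bB$ and is positive on $\dd V$. The function $\psi(x)=\int_0^\infty b(Z^{-s}x)\,ds$ is smooth, vanishes near $\bB$, is positive on $\dd V$, and satisfies $d\psi(Z)=b$. For large $M$, the function $\phi=f+M\psi$ is Lyapunov, and
\[
N=V\cap\{\phi\leq f(o)+1\}
\]
is a Weinstein domain with skeleton $\bB$. The domains $Z^{-s}(N)$ form a basis of neighborhoods of $\bB$, and $\Pi$ is the local unstable manifold of $o$. After replacing $N$ by one of them, the cocore is $\Pi\cap N$.
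\end{proof}

\subsection{Proofs of the Main Results}

We use the following two uniqueness theorems.
\begin{itemize}
\item[(U1)] A Weinstein domain whose boundary is diffeomorphic to $S^1\times S^2$ is deformation equivalent to the domain with one 0-handle and one 1-handle \cite[Theorem 16.9]{CE}.
\item[(U2)] Two oriented Legendrian knots in $(S^1\times S^2,\xi_{st})$, both smoothly isotopic to $S^1\times\{pt\}$, are Legendrian isotopic if their rotation numbers agree \cite[Theorem 1.1]{CDL}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:house}]
Let $C\sse N$ be the sublevel set just below $o$, and let $\La_C\sse\dd C$ be the attaching circle of the last handle. Then $\bL(C,\La_C)=\bB\cap C$ is a Cal-skeleton, namely the complement in $\bB$ of a disk around $o$.

The Liouville flow gives
\[
N\setminus(\bB\cup\Pi)\cong(\dd N\setminus\Pi)\times(-\infty,0],\qquad \dd N\setminus\Pi\cong\dd C\setminus\La_C.
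\]
Interleave the neighborhoods $Z^{-s}(N)$ with those given by the unknottedness of $\bB$. Within each of the two families, the inclusions are homotopy equivalences after removing $\bB\cup\Pi$. It follows that $\pi_1(\dd C\setminus\La_C)\cong\Z$.

By the loop theorem and the Poincar\'e conjecture \cite{MT}, the exterior of $\La_C$ is a solid torus. So $\dd C$ has a genus one Heegaard splitting with $\La_C$ as a core. Now $C$ is homotopy equivalent to $\bB\setminus\{o\}$, hence to a circle. Since $C$ has handles of index at most two, $H_1(\dd C)$ surjects onto $H_1(C)\cong\Z$. Therefore $(\dd C,\La_C)$ is diffeomorphic to $(S^1\times S^2,S^1\times\{pt\})$.

By (U1), we can deform $C$ to the domain with one 0-handle and one 1-handle, carrying $\La_C$ along by Gray's theorem. Every diffeomorphism of $S^1\times S^2$ preserves the unoriented isotopy class of $S^1\times\{pt\}$ \cite{Glu}, so $\La_C$ lies in this class. Stabilizing a knot that meets the belt sphere once realizes every rotation number. By (U2), $\La_C$ is Legendrian isotopic to a knot that meets the belt sphere transversely once. Finally, the 2-handle of $N$ cancels the 1-handle by (D), so $N$ is equivalent to the standard ball.
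\end{proof}

\begin{prop}\label{prop:remove}
Let $\La_0$ be a Legendrian knot such that $\bL(W,\La\sqcup\La_0)$ is a Cal-skeleton. Then $(W,\La)$ is equivalent to a pair with a Cal-skeleton, by handle attachments and cancellations that take place outside $W$ and away from the cylinder over $\La$.
\end{prop}

\begin{proof}
Take the disjoint union of $W$ and $C$. Use (C) to attach a 1-handle $H$ that forms the connected sum $\La_0\#\La_C$, and attach a 2-handle along this knot. Call the result $W'$. Near the zeros in $W$ and in $C$, the skeleton $\bL(W',\La)$ agrees with $\bL(W,\La\sqcup\La_0)$ and $\bL(C,\La_C)$. Near the two new zeros it is smooth. By (A), it is a Cal-skeleton.

Deform $(C,\La_C)$ as in Theorem \ref{thm:house}. Then $\La_0\#\La_C$ meets the belt sphere of the 1-handle of $C$ transversely once, so the new 2-handle cancels that 1-handle. Next, the 0-handle of $C$ cancels $H$. By (D), neither cancellation affects the cylinder over $\La$. What remains is $(W,\La)$ with a trivial cobordism attached.
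\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ is given, first deform the Weinstein structure so that $Z$ is tangent to $L$. Apply Proposition \ref{prop:enlarge}, and then apply Proposition \ref{prop:remove} to each component of $\La'$. The second operation only extends $L$ by the cylinder over its boundary. So $L$ is a root sheet of the final skeleton.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The existence statements are cases of Theorem \ref{thm:main}, and decomposable fillings are regular by \cite[Lemma 3.4]{CET}. Conversely, let $L$ be a smooth surface in a Cal-skeleton. The Liouville field is tangent to the smooth part of the skeleton, which is dense in $L$. So it is tangent to $L$, and $L$ is regular.
\end{proof}

\section{A Few Remarks}

The skeleta of \cite{Cas,CG} consist of a filling and disks attached to it along curves. A topological obstruction shows that Theorem \ref{thm:main} cannot be strengthened to produce this shape, even for decomposable fillings. Compare the questions in \cite[Section 1.3]{BRW}.

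\begin{prop}\label{prop:shape}
Let $\La\sse(S^3,\xi_{st})$ be a Legendrian knot that is smoothly slice and non-trivial. No skeleton of $(\C^2,\La)$ is obtained by attaching disks to an orientable exact filling of $\La$.
\end{prop}

\begin{proof}
Such a filling $L$ has no closed components \cite{Gro} and realizes the slice genus \cite{Cha1}, so it is a disk. The skeleton is contractible, so its Euler characteristic is $1$. Hence no disks are attached, and the skeleton is $L$. The Liouville flow then gives a basis of neighborhoods of $L$ in the ball which, with $L$ removed, are compatibly homotopy equivalent to $S^3\setminus\La$. Interleaving them with tubular neighborhoods gives $\pi_1(S^3\setminus\La)\cong\Z$. Thus $\La$ is smoothly trivial, a contradiction.
\end{proof}

\subsection{Some Questions} Our construction leaves the following problems open.

\smallskip
\noindent\emph{Problem 1.} Characterize the pairs that have a layered Cal-skeleton in the sense of Remark \ref{rmk:layers}, or one that consists of a filling and disks.

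\smallskip
\noindent\emph{Problem 2.} Does $\C^2$ have a Cal-skeleton that is positive in the sense of \cite{AGEN2}? Step 3 in the proof of Proposition \ref{prop:complex} uses switches of both signs.

\smallskip
\noindent\emph{Problem 3.} By Theorem \ref{thm:main}, the minimal number $a_3(W)$ of $A_3$-points in a Cal-skeleton \cite[Problem 7]{Cas} is finite for every Weinstein 4-manifold. Theorem \ref{thm:house} gives $a_3(\C^2)\leq24$. What is its exact value?

\smallskip
\noindent\emph{Problem 4.} Does every polarized Weinstein manifold of dimension at least six admit an arboreal skeleton without boundary?

\begin{thebibliography}{99}

\bibitem{AGEN1} D. \'Alvarez-Gavela, Y. Eliashberg and D. Nadler, \emph{Arboreal models and their stability}, J. Symplectic Geom. 21 (2023), 331--381.

\bibitem{AGEN2} D. \'Alvarez-Gavela, Y. Eliashberg and D. Nadler, \emph{Positive arborealization of polarized Weinstein manifolds}, arXiv:2011.08962.

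\bibitem{Bing} R. H. Bing, \emph{Some aspects of the topology of 3-manifolds related to the Poincar\'e conjecture}, Lectures on Modern Mathematics II, Wiley, 1964.

\bibitem{BRW} J. Breen, A. Roy and L. Wang, \emph{Regular Lagrangians in Lefschetz fibrations}, arXiv:2510.12170.

\bibitem{Cas} R. Casals, \emph{Lagrangian skeleta and plane curve singularities}, arXiv:2009.06737.

\bibitem{CG} R. Casals and H. Gao, \emph{A Lagrangian filling for every cluster seed}, Invent. Math. 237 (2024).

\bibitem{CW} R. Casals and D. Weng, \emph{Microlocal theory of Legendrian links and cluster algebras}, Geom. Topol. 28 (2024).

\bibitem{Cha1} B. Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Cha2} B. Chantraine, \emph{Lagrangian concordance is not a symmetric relation}, Quantum Topol. 6 (2015).

\bibitem{CDL} F. Chen, F. Ding and Y. Li, \emph{Legendrian torus knots in $S^1\times S^2$}, J. Knot Theory Ramifications 24 (2015); arXiv:1310.1535.

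\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and Back}, AMS Colloquium Publications 59, 2012.

\bibitem{CET} J. Conway, J. B. Etnyre and B. Tosun, \emph{Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021); arXiv:1712.07287.

\bibitem{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. (2020); arXiv:1510.01287.

\bibitem{EH} J. B. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003).

\bibitem{Glu} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962).

\bibitem{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Mathematics Monographs 3, 2007.

\bibitem{Nad} D. Nadler, \emph{Arboreal singularities}, Geom. Topol. 21 (2017).

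\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{STWZ} V. Shende, D. Treumann, H. Williams and E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

\bibitem{Sta} L. Starkston, \emph{Arboreal singularities in Weinstein skeleta}, Selecta Math. 24 (2018), 4105--4140.

\bibitem{Tur} V. G. Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.

\end{thebibliography}

\end{document}
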